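\documentclass[11pt,twoside]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fQ}{\mathfrak{Q}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Chr}{Ch^{rel}}

\begin{document}

\begin{abstract}
A theorem of van der Veer says that a cyclic module over $D_n[s_1,\dots,s_p]$ has non-zero fibers over a dense open part of the zero locus of its annihilator. We prove it by one cancellation of leading terms and Dickson's lemma, without Gr\"obner bases or generic freeness.

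We also show, by counting generators, that for a relatively holonomic module no fiber over this locus vanishes. Bernstein's inequality takes the place of the homological algebra in the earlier proof.
\end{abstract}

\title{A short proof of non-vanishing for fibers of relative $D$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}
Write $D_n$ for the $n$-th Weyl algebra over $\CC$, and put $A=\CC[s_1,\dots,s_p]$ and $R=D_n\otimes_\CC A$. A tuple $F=(f_1,\dots,f_p)$ of non-zero polynomials on $\CC^n$, not all constant, determines the cyclic $R$-module
$$M_F=\frac{R\,f_1^{s_1}\cdots f_p^{s_p}}{R\,f_1^{s_1+1}\cdots f_p^{s_p+1}},$$
whose annihilator in $A$ is the Bernstein-Sato ideal $B_F$. It also determines a closed set $\mathcal S(F)\subset(\CC^*)^p$, the support of the monodromy action on Sabbah's specialization complex \cite{Sab}. The following theorem connects the two. Here $Z(I)\subset\CC^p$ is the zero set of $I$, and $\Exp$ applies $t\mapsto e^{2\pi it}$ to each coordinate.

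\begin{introtheorem}[Conjectured in \cite{B}, proven in \cite{BVWZ}]\label{conj}
$\Exp(Z(B_F))=\mathcal S(F)$.
\end{introtheorem}

For $\alpha\in\CC^p$ with maximal ideal $\fm_\alpha\subset A$, the \emph{fiber} of an $R$-module $M$ at $\alpha$ is $M\otimes_AA/\fm_\alpha=M/\fm_\alpha M$. Budur proved one inclusion and reduced the other to a question about fibers.

\begin{proposition}[\cite{B}; see also {\cite[\S1.5, \S2.5]{BVWZ}}]\label{crit}
The set $\mathcal S(F)$ is contained in $\Exp(Z(B_F))$, and it contains $\Exp(\alpha)$ whenever the fiber of $M_F$ at $\alpha$ is non-zero.
\end{proposition}

Since $M_F$ is usually not finitely generated over $A$, Nakayama's lemma does not provide these non-zero fibers. In \cite{BVWZ} they were found at general points of the codimension one components of $Z(B_F)$, and a theorem of Maisonobe \cite{Mai} took care of the other components. Van der Veer then treated all components, for every cyclic module. The purpose of this article is to give a simpler proof of his result.

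\begin{introtheorem}[{\cite[Theorem B]{vdV}}]\label{main}
For every left ideal $\fJ\subset R$ and every prime $\fp\subset A$ minimal over $\fJ\cap A$, there is an $h\in A\setminus\fp$ such that
$$(R/\fJ)\otimes_AA/\fm_\alpha\neq0\qquad\text{for all }\alpha\in Z(\fp)\setminus Z(h).$$
\end{introtheorem}

The proof in \cite{vdV} first shows $(\fJ+\fp R)\cap A=\fp$ by primary decomposition. It then takes a Gr\"obner basis of $\fJ+\fp R$ in all $2n+p$ variables, reduces its coefficients with the help of an elimination lemma, and invokes a theorem of Oaku \cite{Oak} and Leykin \cite{Ley} on specializing Gr\"obner bases. One can replace the steps after the first by generic freeness, which is due to Grothendieck in the commutative case and was carried over to filtered algebras by Quillen \cite{Qui}; see also \cite[Chapter 9]{MR}. Both routes rest on a stronger auxiliary theorem, which produces a basis of every general fiber.

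We look instead at the points where the fiber is zero. At such a point some element of $\fJ+\fp R$ specializes to $1$, and we choose one whose leading exponent is least. Comparing two such operators shows that the leading coefficient of one vanishes at the point of the other, as soon as their exponents are comparable entrywise. Dickson's lemma then gives $h$. No generating set of an ideal, division algorithm or basis of a fiber is needed. We keep from \cite{vdV} the idea of passing to $\fJ+\fp R$, and the cancellation we use is the familiar one from the theory of Gr\"obner bases with parameters. What is different is that we apply it once, to operators that are minimal for this one property.

In the last section we reprove the second non-vanishing theorem of \cite{vdV}, which concerns relatively holonomic modules (Definition \ref{relhol}).

\begin{introtheorem}[{\cite[Theorem E]{vdV}}]\label{hol}
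A relatively holonomic $R$-module $M$ has a non-zero fiber at every point of $Z(\Ann_A(M))$.
\end{introtheorem}

The Cohen-Macaulay case is \cite[Proposition 3.4.3]{BVWZ}. The general case is obtained in \cite{vdV} by repeatedly passing to a pure quotient and cutting with a hypersurface, using the theory of grade. We show directly that a zero fiber would force the general fiber to grow more slowly than Bernstein's inequality allows. The proofs of Theorems \ref{main} and \ref{hol} share only the lemma of Section \ref{sec:comm} and some notation. For recent extensions of Theorem \ref{conj} we refer to \cite{Wu}.

\section{A lemma on minimal primes}\label{sec:comm}
The following statement is \cite[Corollary 2.3]{vdV}. It can be proven without primary decomposition.

\begin{lemma}\label{nil}
If $M$ is an $A$-module and $\fp$ is a prime minimal over $\Ann_A(M)$, then $\Ann_A(M/\fp M)=\fp$.
\end{lemma}
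\begin{proof}
By minimality $\fp A_\fp$ is the radical of $\Ann_A(M)A_\fp$. As $\fp$ is finitely generated, $c\,\fp^NM=0$ for some $c\notin\fp$ and $N\geq1$. If $aM\subset\fp M$, then $ca^NM\subset c\,\fp^NM=0$. Thus $ca^N\in\Ann_A(M)\subset\fp$, and so $a\in\fp$. The other inclusion is trivial.
\end{proof}

Since $A$ is central in $R$, we have $\Ann_A(R/\fJ)=\fJ\cap A$ for every left ideal $\fJ$. For $M=R/\fJ$ and $\fp$ minimal over $\fJ\cap A$, the lemma therefore reads
\begin{equation}\label{contract}
(\fJ+\fp R)\cap A=\fp.
\end{equation}

\section{Operators that specialize to one}\label{sec:main}
In this section we prove Theorem \ref{main} and deduce Theorem \ref{conj}. For $u=(a,b)\in\NN^{2n}$, where $0\in\NN$, put $z^u=x^a\partial^b$. These monomials form a basis of $R$ over $A$. Fix a well-ordering $\prec$ of $\NN^{2n}$ compatible with addition, for instance the lexicographic one. The \emph{leading exponent} of a non-zero $P=\sum c_uz^u\in R$ is the largest $u$ with $c_u\neq0$, and this $c_u\in A$ is its \emph{leading coefficient}. We use two elementary facts.

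\smallskip
\noindent\emph{Leibniz rule.} The difference $z^vz^u-z^{v+u}$ is a combination of monomials $z^w$ with $w\neq v+u$ and $w\leq v+u$ entrywise, hence with $w\prec v+u$. So left multiplication by $z^v$ adds $v$ to the leading exponent and preserves the leading coefficient.

\smallskip
\noindent\emph{Dickson's lemma} \cite[\S2.4]{CLO}. Every $E\subset\NN^{2n}$ has a finite subset $E_0$ with $E\subset E_0+\NN^{2n}$. (This is Hilbert's basis theorem for the ideal generated by the monomials with exponents in $E$.)

\smallskip
Substituting $\alpha$ for $s$ is a surjective ring homomorphism $R\to D_n$, $P\mapsto P(\alpha)$, with kernel $\fm_\alpha R$. Hence the fiber of $R/\fJ$ at $\alpha$ is zero exactly when $P(\alpha)=1$ for some $P\in\fJ$.

\begin{proof}[Proof of Theorem \ref{main}]
Put $\fQ=\fJ+\fp R$, and let $V$ be the set of points of $Z(\fp)$ at which the fiber of $R/\fJ$ is zero. For each $\alpha\in V$ choose $P_\alpha\in\fQ$ with $P_\alpha(\alpha)=1$ whose leading exponent $u_\alpha$ is least possible. Let $c_\alpha$ be its leading coefficient.

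First, $c_\alpha\notin\fp$. Otherwise $P_\alpha-c_\alpha z^{u_\alpha}$ would lie in $\fQ$, take the value $1$ at $\alpha$, and have a smaller leading exponent. By \eqref{contract} it follows that $P_\alpha\notin A$, that is, $u_\alpha\neq0$. The coefficient of $z^{u_\alpha}$ in the equation $P_\alpha(\alpha)=1$ now gives $c_\alpha(\alpha)=0$.

Next, suppose that $\alpha,\beta\in V$ and $u_\alpha=u_\beta+v$ with $v\in\NN^{2n}$. In
$$P=c_\beta P_\alpha-c_\alpha z^vP_\beta\in\fQ$$
the leading terms cancel, so only exponents $\prec u_\alpha$ occur. Since $c_\alpha(\alpha)=0$, we have $P(\alpha)=c_\beta(\alpha)\in\CC$. If this number were non-zero, $P/c_\beta(\alpha)$ would contradict the choice of $P_\alpha$. Hence $c_\beta(\alpha)=0$.

By Dickson's lemma there are $\beta_1,\dots,\beta_t\in V$ such that every $u_\alpha$ lies in some $u_{\beta_i}+\NN^{2n}$. Then $h=c_{\beta_1}\cdots c_{\beta_t}$ vanishes on $V$, and $h\notin\fp$ because $\fp$ is prime. (If $V$ is empty, $h=1$.)
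\end{proof}

\begin{remark}
The set $V$ can be non-empty. For $n=p=1$ and $\fJ=R(1-sx)$ we have $\fp=0$ and $V=\{0\}$. One may take $P_0=1-sx$, which gives $h=-s$.
\end{remark}

The passage to Theorem \ref{conj} is the one in \cite{vdV}.

\begin{proof}[Proof of Theorem \ref{conj}]
The set $\Exp^{-1}(\mathcal S(F))$ is closed in the Euclidean topology. By Theorem \ref{main} for $M_F$ and Proposition \ref{crit}, it contains a non-empty Zariski open subset of each irreducible component of $Z(B_F)$. Such a subset is dense in the component for the Euclidean topology, so $\Exp(Z(B_F))\subset\mathcal S(F)$. The opposite inclusion is part of Proposition \ref{crit}.
\end{proof}

\section{Counting generators of relatively holonomic modules}
In this section we prove Theorem \ref{hol}. Let $F_\bullet R$ be the filtration by order in $\partial$, so that $\gr R=A[x,\xi]$. Let $M$ be an $R$-module with generators $e_1,\dots,e_r$, and give it the good filtration $F_kM=\sum_i(F_kR)e_i$. The support $\Chr(M)\subset T^*\CC^n\times\CC^p$ of $\gr M$ is independent of the choice of good filtration.

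\begin{definition}[\cite{BVWZ}]\label{relhol}
The finitely generated module $M$ is \emph{relatively holonomic} if $\Chr(M)$ is a finite union of products $\Lambda\times S$, with $\Lambda\subset T^*\CC^n$ a conic Lagrangian subvariety and $S\subset\CC^p$ a subvariety.
\end{definition}

We will only use that $\Chr(M)\subset Y\times\CC^p$ for an algebraic set $Y$ of dimension at most $n$. The one result on $D$-modules that we need is the following.

\begin{theorem}[Bernstein's inequality, \cite{Ber}, {\cite[Chapter 9]{Cou}}]\label{bern}
Let $K$ be a field of characteristic zero and $e$ a non-zero element of a module over the $n$-th Weyl algebra over $K$. There is an $\varepsilon>0$ such that, for all large $k$, the elements $z^ue$ with $u$ of total degree at most $k$ span a $K$-vector space of dimension at least $\varepsilon k^n$.
\end{theorem}

Given an integer $L\geq1$, define the weight of $u=(a,b)$ by $\wt(u)=|a|+L|b|$. Let $M_k$ be the $A$-submodule of $M$ generated by the $z^ue_i$ with $\wt(u)\leq k$. By the Leibniz rule, $z^uM_k\subset M_{k+\wt(u)}$.

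\begin{lemma}\label{gens}
If $M$ is relatively holonomic, one can choose $L$ and a set $\Sigma\subset\NN^{2n}$ such that
\begin{enumerate}
\item $\Sigma$ has $O(k^n)$ elements of weight at most $k$, and
\item each $M_k$ is generated over $A$ by the $z^ue_i$ with $u\in\Sigma$ and $\wt(u)\leq k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\fa$ be the annihilator of $\gr M$ in $\CC[x,\xi]$. It is homogeneous in $\xi$. By the Nullstellensatz it contains a power of the ideal of $Y$, so $\dim\CC[x,\xi]/\fa\leq n$. Let $\prec$ compare exponents $(a,b)$ first by $|b|$, then by $|a|$, then lexicographically. Let $E$ be the set of leading exponents of non-zero elements of $\fa$, and let $\Sigma$ be its complement. The monomials with exponents in $\Sigma$ are linearly independent modulo $\fa$. The affine Hilbert function of $\fa$ is $O(k^n)$ \cite[\S9.3]{CLO}, so (1) holds for every $L$.

Choose $E_0\subset E$ as in Dickson's lemma. Each $v\in E_0$ is the leading exponent of some $g\in\fa$ that is homogeneous in $\xi$, say of degree $m$. Then $g(x,\partial)e_i\in F_{m-1}M$ for all $i$, and so
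\begin{equation}\label{rewrite}
z^ve_i\ \text{ is an $A$-linear combination of elements }z^we_j\text{ with }w\prec v.
\end{equation}
Fix one such relation for each $v\in E_0$ and each $i$. In these finitely many relations, each $w$ has either smaller degree in $\partial$ than $v$, or the same degree in $\partial$ and no larger degree in $x$. So for $L$ large all of them satisfy $\wt(w)\leq\wt(v)$.

Now let $u\notin\Sigma$, say $u=v+v'$ with $v\in E_0$ and $v'\in\NN^{2n}$. Multiply \eqref{rewrite} on the left by $z^{v'}$. By the Leibniz rule, $z^ue_i$ is an $A$-linear combination of elements $z^we_j$ with $w\prec u$ and $\wt(w)\leq\wt(u)$. Induction along $\prec$ gives (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{hol}]
Let $\alpha\in Z(\Ann_A(M))$ and $\fm=\fm_\alpha$. Choose a prime $\fp\subset\fm$ minimal over $\Ann_A(M)$, and let $K$ be the fraction field of $A/\fp$. Some $e_i$ has non-zero image in $M\otimes_AK$. Otherwise an element of $A\setminus\fp$ would annihilate all generators of $M/\fp M$, and hence $M/\fp M$ itself, contrary to Lemma \ref{nil}. Take $L$ and $\Sigma$ from Lemma \ref{gens}. Monomials of total degree at most $k/L$ have weight at most $k$, so Theorem \ref{bern} gives an $\varepsilon>0$ with
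\begin{equation}\label{lower}
\dim_K(M_k\otimes_AK)\geq\varepsilon k^n\qquad\text{for all large }k.
\end{equation}

Suppose that $M=\fm M$. Then all $e_i$ lie in $\fm M_d$ for some $d\geq1$, and therefore $M_{k-d}\subset\fm M_k$ for all $k$. It follows that $M_k/\fm M_k$ is spanned by the $z^ue_i$ with
$$u\in\Sigma,\qquad k-d<\wt(u)\leq k.$$
Let $N_k$ be the number of these pairs $(u,i)$. The $A$-module $M_k$ is finitely generated, so by Nakayama's lemma these elements generate $(M_k)_\fm$. Since $\fp\subset\fm$, they also span $M_k\otimes_AK$. By \eqref{lower}, $N_k\geq\varepsilon k^n$ for large $k$, so $N_0+\dots+N_l$ grows at least like $l^{n+1}$. But this sum counts each pair $(u,i)$ with $u\in\Sigma$ and $\wt(u)\leq l$ at most $d$ times, so it is $O(l^n)$ by Lemma \ref{gens}(1). This contradiction shows that $M/\fm M\neq0$.
\end{proof}

\end{document}
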